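\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\md}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\q}{\mathbf q}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Breakdown field of a junction]
{On the breakdown field and the ground state of a superconducting/normal junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study global minimizers of the Ginzburg-Landau energy of a superconducting/normal junction in an applied magnetic field. For any smooth simply connected sample and all small values of the Ginzburg-Landau parameter $\kappa$, we prove that a breakdown field exists. Below this field the minimizer is unique and has no vortices, and at this field the magnetic flux jumps. We identify its limit as $\kappa\to0$ through a free boundary problem, and obtain the exponential law of the Orsay group for thick coatings. For a flat junction, we prove that the de\,Gennes extrapolation length decreases strictly with the field. When the two materials have equal effective masses and permeabilities, we show that the ground state is unique and one-dimensional throughout the type~I range. The same argument proves the conjecture of Cosenza, Goldman and Zilio that the optimal normal/superconducting wall is one-dimensional. The main tool is a flux identity whose weight depends on the modulus of the order parameter.
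\end{abstract}

\maketitle

\section{Introduction and main results}

A long superconducting cylinder coated with a normal metal is described by two smooth bounded domains $\Omega_1,\Omega\subset\R^2$ with $\overline\Omega_1\subset\Omega$. The superconductor has cross section $\Omega_1$, the coating has cross section $\Omega_2=\Omega\setminus\overline\Omega_1$, and we take $\Omega$ simply connected. In an axial field $H\geq0$, the order parameter $\psi\in H^1(\Omega;\mathbb C)$ and the magnetic potential $A\in H^1(\Omega;\R^2)$ minimize the Gibbs energy \cite{CDG}
\begin{equation}\label{G}
\mathcal G_H(\psi,A)=\int_\Omega\Big(p\,|\nabla_A\psi|^2+V(x,|\psi|)+\frac1\nu(B-\nu H)^2\Big)\md x .
\end{equation}
Here $\nabla_A=\nabla-i\kappa^{-1}A$, $B=\curl A$, and
$$
\big(p,\ \nu,\ V(x,\rho)\big)=
\begin{cases}\big(1,\ 1,\ \frac12(1-\rho^2)^2\big)&\text{in }\Omega_1,\\[2pt]
\big(\frac1m,\ \mu,\ a\rho^2\big)&\text{in }\Omega_2.\end{cases}
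$$
The constants $a,m,\mu>0$ characterize the normal metal, and $\kappa>0$ is the Ginzburg-Landau parameter. The unit of length is the coherence length, so the thermodynamic critical field is $H_c=1/\sqrt2$. The energy is unchanged by the gauge transformations $(\psi,A)\mapsto(\psi e^{i\varphi},A+\kappa\nabla\varphi)$.

The case $H=0$ was settled by Kachmar \cite{K}. (His functional, with $\varepsilon=1/\kappa$, becomes (\ref{G}) when lengths are divided by $\varepsilon$ and fields are multiplied by $\varepsilon$.) It reduces to the scalar energy
$$\mathcal S(u)=\int_\Omega\big(p|\nabla u|^2+V(x,u)\big)\md x .$$
We assume that the sample is superconducting in zero field, that is, that the form $\int_\Omega p|\nabla\phi|^2-\int_{\Omega_1}\phi^2+a\int_{\Omega_2}\phi^2$ takes a negative value on $H^1(\Omega)$. This holds if the first Dirichlet eigenvalue $\lambda_1(\Omega_1)$ of $-\Delta$ is less than $1$. By \cite[Theorem~1.1]{K}, $\mathcal S$ then has a unique non-negative minimizer $u_0$. It is continuous, and $0<u_0<1$ in $\overline\Omega$.

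Since $u_0$ is positive in the coating, the coating can screen a weak field. Physicists predicted that this screening ends abruptly at a \emph{breakdown field} \cite{dGH,Orsay}. In \cite[Section~7.1]{K}, Kachmar raised the problems of proving that this field exists and that the de\,Gennes extrapolation length decreases with $H$. We treat both. Let $\Phi=\int_\Omega B\,\md x$ be the flux through the sample.

\begin{thm}\label{T1}
There are $\kappa_0,\delta,C>0$, depending only on $\Omega_1,\Omega,a,m,\mu$, with $C\kappa_0<\delta$, such that for each $\kappa\in(0,\kappa_0]$ there is a field $H_b(\kappa)\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $0\leq H<H_b(\kappa)$, the minimizer of $\mathcal G_H$ is unique up to gauge. Its order parameter has no zero in $\overline\Omega$, and
\begin{equation}\label{Meis}
\big\||\psi|-u_0\big\|_{L^\infty}\leq C\kappa^{1/4},\qquad \|B\|_{L^2}^2+|\Phi|\leq C\kappa .
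\end{equation}
\item If $H>H_b(\kappa)$, every minimizer satisfies $\Phi\geq\delta$.
\item If $H=H_b(\kappa)$, there is a minimizer satisfying (\ref{Meis}) and another with $\Phi\geq\delta$. In particular, $H\mapsto\min\mathcal G_H$ is not differentiable at $H_b(\kappa)$.
\end{enumerate}
\end{thm}

Thus a first order transition takes place at each fixed small $\kappa$. The flux quantum is $2\pi\kappa$, so the number of quanta that enter at once is of order $1/\kappa$.

To locate the transition, let $\mathcal U=\{u\in H^1(\Omega):0\leq u\leq1\}$. For $u\in\mathcal U$, put
$$\mathcal D(u)=\mathcal S(u)-\mathcal S(u_0),\qquad Z(u)=\{u=0\},\qquad
\mathcal J_H(u)=\mathcal D(u)-H^2|Z(u)|_\nu ,$$
where $|Z|_\nu=\int_Z\nu\,\md x$. Up to a constant, $\mathcal J_H$ is a free boundary functional of Alt-Caffarelli type \cite{AC}. Define $H_*\geq0$ by
\begin{equation}\label{Hstar}
H_*^2=\inf\Big\{\frac{\mathcal D(u)}{|Z(u)|_\nu}~:~u\in\mathcal U,\ |Z(u)|>0\Big\}.
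\end{equation}

\begin{thm}\label{T2}
The following assertions hold.
\begin{enumerate}
\item Let $\kappa_n\to0$, $H_n\to H<\infty$, and let $(\psi_n,A_n)$ be corresponding minimizers of (\ref{G}). Along a subsequence, $|\psi_n|$ converges in $H^1(\Omega)$ to a minimizer $u$ of $\mathcal J_H$, and $B_n\to\nu H\mathbf 1_{Z(u)}$ in $L^2(\Omega)$.
\item The infimum (\ref{Hstar}) is positive and attained, and $H_b(\kappa)\to H_*$ as $\kappa\to0$.
\item Suppose that $\lambda_1(\Omega_1)<1$. There is $r_0=r_0(\Omega_1,a,m,\mu)$ such that, if $\Omega_2$ contains a disc of radius $r_0$ and $H\leq2H_*$, every minimizer of $\mathcal J_H$ is positive a.e.\ in $\Omega_1$.
\end{enumerate}
\end{thm}

By assertion (3), if the coating is thick somewhere, the field that enters at breakdown goes into the normal metal and remains excluded from the superconductor. For a round wire we can compute $H_*$. Let $k=\sqrt{am}$, and let $s_*=1.278\ldots$ be the root of $(s-1)e^s=1$.

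\begin{thm}\label{T3}
Let $\Omega_1=D(0,R)$, with $\lambda_1(\Omega_1)<1$, and $\Omega=D(0,T)$. As $T\to\infty$,
\begin{equation}\label{law}
H_*\sim e^{s_*/2}\sqrt{\frac a\mu}\;u_0(T),\qquad
u_0(T)\sim\frac{u_0(R)}{K_0(kR)}\sqrt{\frac{2\pi}{kT}}\;e^{-kT},
\end{equation}
where $K_0$ is the modified Bessel function. For large $T$, if $u$ attains (\ref{Hstar}), then $Z(u)$ is, up to a null set, an annulus $\{T-\ell_T<|x|<T\}$, and $\ell_T\to s_*/(2k)$.
\end{thm}

Since $e^{s_*/2}=1.895\ldots$, we recover both the exponential decay and the factor $1.9$ that appear in the formula of the Orsay group \cite{Orsay} for a flat layer (see \cite[(24)]{FB}).

We turn to the flat junction $\Omega_1=\{x_1>0\}$, $\Omega_2=\{x_1<0\}$, where $\kappa$ need not be small. Let $e_H$ be the integrand of (\ref{G}), with the constant $H^2$ subtracted in $\Omega_1$. A \emph{profile} is a pair $f,Q\in H^1_{\rm loc}(\R)$ with $f\geq0$. It represents the configuration
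\begin{equation}\label{1D}
\psi=f(x_1),\qquad A=\big(0,-\kappa Q(x_1)\big),
\end{equation}
for which $B=\nu h$ with $h=-\kappa Q'/\nu$. Its energy per unit length is $\mathcal F_H=\mathcal P_H-2\kappa HQ(0)$, where
$$\mathcal P_H(f,Q)=\int_\R\big(p(f'^2+f^2Q^2)+V(t,f)\big)\md t+\int_0^\infty h^2\,\md t+\mu\int_{-\infty}^0(h-H)^2\md t .$$
We minimize $\mathcal F_H$ among profiles with $\mathcal P_H<\infty$. The \emph{extrapolation length} of a minimizer is $b=f(0)/f'(0_+)$. For $H=0$, it equals $\sqrt{m/a}$ by \cite{K}.

\begin{thm}\label{T4}
Let $\kappa,a,m,\mu>0$. A minimizing profile exists for each $H\in[0,H_c)$. If $(f_j,Q_j)$ minimizes $\mathcal F_{H_j}$ and $0\leq H_1<H_2<H_c$, then $f_1\geq f_2$, $Q_1\leq Q_2$ and $b_1>b_2>0$.
\end{thm}

We next compare profiles with arbitrary configurations, which may contain any number of vortices. Let $\Sigma_L=\R\times(\R/L\mathbb Z)$. We call $(\psi,A)\in H^1_{\rm loc}(\Sigma_L)$ \emph{admissible} if $|\nabla_A\psi|^2+V(x,|\psi|)$ is integrable, $B-\mu H\in L^2(\Sigma_L\cap\Omega_2)$, and $B\in(L^1\cap L^2)(\Sigma_L\cap\Omega_1)$.

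\begin{thm}\label{T5}
Let $0<\kappa\leq1/\sqrt2$, $m=1$, $\mu\geq1$ and $a>0$.
\begin{enumerate}
\item For $H\in[0,H_c)$ the minimizing profile is unique. For every $L>0$, the configuration (\ref{1D}) is, up to gauge, the only minimizer of $\int_{\Sigma_L}e_H$ among admissible configurations.
\item The map $H\mapsto b$ is a decreasing homeomorphism of $[0,H_c)$ onto $(0,a^{-1/2}]$.
\end{enumerate}
\end{thm}

The bound $1/\sqrt2$ is optimal (see Section~\ref{S7}). The proof applies also to the wall between the two phases of a single type~I material, whose energy density is
$$e_c=|\nabla_A\psi|^2+\tfrac12(1-|\psi|^2)^2+B^2-2H_cB .$$
For $\kappa<1/\sqrt2$, Chapman, Howison, McLeod and Ockendon \cite{CHMO} constructed a solution on $\R$ of
\begin{equation}\label{wall}
f''=(Q^2+f^2-1)f,\qquad\kappa^2Q''=f^2Q,
\end{equation}
such that $f$ increases from $0$ to $1$, $Q>0$ decreases to $0$, and $-\kappa Q'\to H_c$ at $-\infty$. Moreover $f$ has Gaussian decay at $-\infty$, and $1-f$ and $Q$ decay exponentially at $+\infty$ (see also \cite{AS}). We call this solution the \emph{flat wall}.

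Cosenza, Goldman and Zilio \cite{CGZ} proved that, on large tori, the rescaled energy $\int e_c$ $\Gamma$-converges to $\sigma_\kappa$ times the perimeter of the normal region. Their constant $\sigma_\kappa$ is defined by a two-dimensional cell problem, and they conjectured that the optimal profile is one-dimensional.

\begin{thm}\label{T6}
Let $0<\kappa<1/\sqrt2$. Among the configurations that are admissible for $\mu=1$ and $H=H_c$, the minimizers of $\int_{\Sigma_L}e_c$ are, up to gauge, exactly the translates of the flat wall $(f,Q)$. Moreover, $\sigma_\kappa$ is the energy per unit length of the flat wall:
$$\sigma_\kappa=2\int_\R(f'^2-f^2Q^2)\,\md t .$$
\end{thm}

Earlier work on (\ref{G}) with a field includes the onset of superconductivity \cite{GJ,K2} and thin junctions at large $\kappa$ \cite{K3}. For a single material and small $\kappa$, Bolley and Helffer \cite{BH} determined the superheating field within the class of one-dimensional solutions. To our knowledge, the breakdown field has so far been obtained only by formal or numerical calculations on symmetric configurations.

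Several of our tools come from elsewhere. We factor out a positive solution as Lassoued and Mironescu do \cite{LM}, and we prove uniqueness of vortex-free states by convexity, as in \cite{Se}. Testing $B$ against a function of $|\psi|$ is the device behind the weak Meissner estimates of \cite{CGOS,CGZ}. Correggi and Rougerie \cite{CR} used a primitive of the one-dimensional current as a weight in surface superconductivity. For Theorems~\ref{T5} and~\ref{T6} we regard that primitive as a function of $|\psi|$. Bogomolny's completion of squares \cite{Bo} then reduces the problem, with no loss, to a scalar one of Modica-Mortola type \cite{MM}.

Section~\ref{S2} collects the preliminary material. Theorem~\ref{T1} is proved in Section~\ref{S3}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S4}. Section~\ref{S5} contains the proof of Theorem~\ref{T4}, and Section~\ref{S6} those of Theorems~\ref{T5} and~\ref{T6}. In Section~\ref{S7} we discuss the hypotheses and what is left open.

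\section{Preliminaries}\label{S2}

In Sections~\ref{S2} and~\ref{S3}, the positive constants $c,C$ depend only on $\Omega_1,\Omega,a,m,\mu$.

\subsection{The zero field state}
Let $\alpha(x,\rho)$ be equal to $\rho^2-1$ in $\Omega_1$ and to $a$ in $\Omega_2$, so that $\partial_\rho V=2\alpha\rho$. Let $\rho_1,\rho_2\in\mathcal U$, with $\inf\rho_1>0$, and put $v=\rho_2/\rho_1$ and $\phi=\rho_1(v^2-1)$. Expanding the squares gives
\begin{equation}\label{LM}
\begin{split}
\mathcal S(\rho_2)-\mathcal S(\rho_1)={}&\int_\Omega\big(p\nabla\rho_1\cdot\nabla\phi+\alpha(x,\rho_1)\rho_1\phi\big)\\
&+\int_\Omega p\rho_1^2|\nabla v|^2+\frac12\int_{\Omega_1}\rho_1^4(1-v^2)^2 .
\end{split}
\end{equation}
The first integral vanishes when $\rho_1=u_0$. Hence, for $u=u_0v\in\mathcal U$,
\begin{equation}\label{D}
\mathcal D(u)=\int_\Omega pu_0^2|\nabla v|^2+\frac12\int_{\Omega_1}u_0^4(1-v^2)^2\geq c\|v-1\|_{H^1(\Omega)}^2 ,
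\end{equation}
where we used $(1-v^2)^2\geq(1-v)^2$ and Poincar\'e's inequality. Put $u_*=\min u_0>0$. The Sobolev inequality gives, for every $r<\infty$,
\begin{equation}\label{small}
\|u-u_0\|_{L^r}\leq C_r\mathcal D(u)^{1/2},\qquad|\{u<u_*/2\}|\leq C\mathcal D(u)^2 .
\end{equation}
The second bound follows from the first with $r=4$.

\subsection{A flux identity}
We write $\rho=|\psi|$ and $\nabla^\perp=(-\partial_2,\partial_1)$. We set $\q={\rm Im}(\nabla_A\psi/\psi)$ where $\psi\neq0$, and $\q=0$ elsewhere. The field $\q$ is gauge invariant, and
$$|\nabla_A\psi|^2=|\nabla\rho|^2+\rho^2|\q|^2\quad\text{a.e.}$$

\begin{lem}\label{Lflux}
Let $\psi\in H^1_{\rm loc}$, $A\in L^2_{\rm loc}$ and $B=\curl A\in L^2_{\rm loc}$ in an open subset of $\R^2$, and let $\chi$ be Lipschitz with compact support in that set. Let $\eta$ be Lipschitz on $[0,\infty)$ and constant on $[1,\infty)$, with $\eta(0)=0$ and $\eta'(s)/s$ bounded. Then $g=\chi\,\eta(\rho)$ satisfies
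\begin{equation}\label{flux}
\int gB\,\md x=\kappa\int\nabla^\perp g\cdot\q\,\md x .
\end{equation}
\end{lem}

The proof is in Appendix~\ref{App}. By a partition of unity, the lemma holds also on cylinders and tori.

\subsection{Minimizers and their regularity}
For $|\psi|\leq1$, we have
\begin{equation}\label{split}
\mathcal G_H=\mathcal S(u_0)+H^2|\Omega|_\nu+\mathcal E-2H\Phi,\qquad
\mathcal E:=\mathcal D(\rho)+\int_\Omega\Big(p\rho^2|\q|^2+\frac{B^2}\nu\Big).
\end{equation}
In the Coulomb gauge ($A$ divergence free and tangent to $\partial\Omega$), $\|A\|_{H^1}\leq C\|B\|_{L^2}$. So minimizers exist by the direct method, and truncation shows that they satisfy $\rho\leq1$. The direct method also shows that, if $\kappa$ is fixed and $H_n\to H$, minimizers of $\mathcal G_{H_n}$ have a subsequence converging weakly to a minimizer of $\mathcal G_H$; the fluxes then converge.

Comparison with $(u_0,0)$ and the bound $|\Phi|\leq C\mathcal E^{1/2}$ give, for every minimizer,
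\begin{equation}\label{apriori}
\mathcal E\leq2H\Phi,\qquad\mathcal E\leq CH^2,\qquad|\Phi|\leq CH .
\end{equation}
We fix $\bar H>0$ by $\bar H^2|\Omega|_\nu=\mathcal D(0)+1$.

\begin{lem}\label{Lreg}
There is $r_1>2$ such that, for $\kappa\leq1$ and $H\leq\bar H$, every minimizer in the Coulomb gauge satisfies $\|\psi\|_{W^{1,r_1}}+\|\nabla_A\psi\|_{L^{r_1}}\leq C/\kappa$.
\end{lem}

\begin{proof}
By Gr\"oger's theorem \cite{Gr}, there is $r_1\in(2,3]$ such that the Neumann operator $-{\rm div}(p\nabla\cdot)+1$ is an isomorphism from $W^{1,r_1}(\Omega)$ onto the dual of $W^{1,r_1'}(\Omega)$. The Euler-Lagrange equation for $\psi$ reads
$$\int_\Omega\big(p\nabla\psi\cdot\nabla\bar\phi+\psi\bar\phi\big)
=\frac i\kappa\int_\Omega p\big(\psi A\cdot\nabla\bar\phi-(A\cdot\nabla_A\psi)\bar\phi\big)+\int_\Omega(1-\alpha)\psi\bar\phi .$$
By (\ref{apriori}), $A$ is bounded in $L^6$ and $A\cdot\nabla_A\psi$ is bounded in $L^{3/2}$. Since $W^{1,r_1'}\subset L^3$, the right side is at most $C\kappa^{-1}\|\phi\|_{W^{1,r_1'}}$. This gives the bound on $\psi$, and the bound on $\nabla_A\psi$ follows.
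\end{proof}

The case $H=0$ shows that $u_0\in W^{1,r_1}(\Omega)$.

\section{The breakdown field in bounded domains}\label{S3}

We first show that a whole range of fluxes is forbidden to minimizers.

\begin{prop}\label{Pgap}
There are $C,\delta>0$ such that, for $\kappa\leq1$ and $H\leq\bar H$, every minimizer satisfies
$$\text{either}\qquad{\rm(M)}\quad\mathcal E+|\Phi|\leq C\kappa,\qquad\text{or}\qquad{\rm(P)}\quad\Phi\geq\delta .$$
\end{prop}

\begin{proof}
Let $\eta$ be $0$ on $[0,u_*/4]$, $1$ on $[u_*/2,\infty)$, and affine in between. Let
$$\chi=\min\big(1,(\kappa^{-1}{\rm dist}(\cdot,\partial\Omega)-1)_+\big),\qquad g=\chi\,\eta(\rho).$$
By (\ref{apriori}), $\|\nabla\rho\|_{L^2}\leq C$, so $\|\nabla g\|_{L^2}\leq C\kappa^{-1/2}$. Also $\nabla g=0$ a.e.\ on $\{\rho\leq u_*/4\}$. Lemma~\ref{Lflux} therefore gives
$$\Big|\int_\Omega gB\Big|\leq C\kappa\|\nabla g\|_{L^2}\|\rho\q\|_{L^2}\leq C\sqrt\kappa\,\mathcal E^{1/2}.$$
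By (\ref{small}), $|\{g\neq1\}|\leq C(\kappa+\mathcal E^2)$. We apply the Cauchy-Schwarz inequality to $\int(1-g)B$ and obtain
\begin{equation}\label{fluxest}
|\Phi|\leq C_1(\sqrt\kappa+\mathcal E)\,\mathcal E^{1/2}.
\end{equation}
Recall that $\mathcal E\leq2\bar H|\Phi|$. If $\mathcal E^{1/2}\leq(4\bar HC_1)^{-1}$, the term $\mathcal E^{3/2}$ can be absorbed, and we get $\mathcal E\leq(4\bar HC_1)^2\kappa$. Then (\ref{fluxest}) gives (M). Otherwise, (\ref{apriori}) gives (P) with $\delta=(2\bar H)^{-1}(4\bar HC_1)^{-2}$.
\end{proof}

\begin{prop}\label{Puniq}
Let $\kappa$ be small enough and $H\leq\bar H$. A minimizer satisfying {\rm(M)} has no zero and satisfies (\ref{Meis}). Any two such minimizers are gauge equivalent.
\end{prop}

\begin{proof}
\emph{Step 1. Absence of vortices.} Put $\gamma=1-2/r_1$. By Lemma~\ref{Lreg}, $\|\rho-u_0\|_{C^{0,\gamma}}\leq C/\kappa$. We use the interpolation inequality
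$$\|w\|_{L^\infty}\leq C\|w\|_{L^r}^{1-\theta}\|w\|_{C^{0,\gamma}}^\theta,\qquad\theta=\frac2{2+r\gamma},$$
with $r=10/\gamma$, so that $\theta=1/6$. By (\ref{small}) and (M),
$$\|\rho-u_0\|_{L^\infty}\leq C\kappa^{5/12}\kappa^{-1/6}=C\kappa^{1/4}.$$
This proves (\ref{Meis}), and $\rho\geq u_*/2$ for small $\kappa$. It follows that $\|\q\|_{L^2}\leq C\sqrt\kappa$ and $\|\q\|_{L^{r_1}}\leq C/\kappa$. Define $r_2>2$ by $\frac1{r_2}=\frac5{12}+\frac1{6r_1}$. H\"older's inequality gives
\begin{equation}\label{qsmall}
\|\q\|_{L^{r_2}}\leq C\kappa^{1/4}.
\end{equation}

\emph{Step 2. Uniqueness.} Let $(\psi_j,A_j)$, $j=1,2$, be two minimizers satisfying (M), in the Coulomb gauge. Since $\Omega$ is simply connected, $\psi_j=\rho_je^{i\varphi_j}$ with $\varphi_j\in H^1$, and $\q_j=\nabla\varphi_j-A_j/\kappa$. Put $v=\rho_2/\rho_1$, $\phi=\rho_1(v^2-1)$ and $\mathbf d=\q_2-\q_1$. We vary $\rho_1$ in the direction $\phi$, and then $(\varphi_1,A_1)$ in the direction $(\varphi_2-\varphi_1,A_2-A_1)$. This gives
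\begin{gather*}
\int_\Omega\big(p\nabla\rho_1\cdot\nabla\phi+\alpha(x,\rho_1)\rho_1\phi+p|\q_1|^2(\rho_2^2-\rho_1^2)\big)=0,\\
\int_\Omega\big(p\rho_1^2\,\q_1\cdot\mathbf d+\nu^{-1}(B_1-\nu H)(B_2-B_1)\big)=0 .
\end{gather*}
The two energies are equal. Subtracting them and using (\ref{LM}), we find
\begin{align*}
0={}&\int_\Omega p\rho_1^2|\nabla v|^2+\frac12\int_{\Omega_1}\rho_1^4(1-v^2)^2\\
&+\int_\Omega\Big(p\rho_2^2|\mathbf d|^2+2p(\rho_2^2-\rho_1^2)\,\q_1\cdot\mathbf d+\frac{(B_2-B_1)^2}\nu\Big).
\end{align*}
Since $u_*/2\leq\rho_j\leq1$, the right side is at least
$$c\|v-1\|_{H^1}^2+c\|\mathbf d\|_{L^2}^2-C\int_\Omega|\q_1|^2(v-1)^2 .$$
By (\ref{qsmall}) and the Sobolev inequality, the last integral is at most $C\sqrt\kappa\,\|v-1\|_{H^1}^2$. So $v=1$ and $\mathbf d=0$ if $\kappa$ is small. Then $\varphi_2-\varphi_1$ defines the required gauge transformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
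Take $\kappa$ so small that Proposition~\ref{Puniq} applies and that (M) and (P) exclude each other. Let $\Phi,\Phi'$ be the fluxes of minimizers at fields $H<H'$. We use each minimizer as a competitor for the other in (\ref{split}) and add the inequalities. This gives $(H'-H)(\Phi'-\Phi)\geq0$, hence $\Phi\leq\Phi'$.

At $H=\bar H$, the normal state $\psi=0$, $B=\nu\bar H$ has $\mathcal E-2\bar H\Phi=-1$, whereas (M) implies $\mathcal E-2\bar H\Phi\geq-C\kappa$. So, for small $\kappa$, the minimizers at $\bar H$ satisfy (P). Define
$$H_b(\kappa)=\inf\{H\geq0:\ \text{some minimizer of }\mathcal G_H\text{ satisfies (P)}\}.$$
Then $H_b(\kappa)\leq\bar H$, and $H_b(\kappa)\geq\delta/C$ by (\ref{apriori}). Assertion (1) follows from the two propositions, and assertion (2) from the monotonicity of the flux.

Letting $H$ tend to $H_b(\kappa)$ from above and from below, we get two minimizers at $H_b(\kappa)$, one with $\Phi\geq\delta$ and one with $\Phi\leq C\kappa$. The second satisfies (M) by Proposition~\ref{Pgap}, hence (\ref{Meis}). Finally, by (\ref{split}), $\min\mathcal G_H-H^2|\Omega|_\nu$ is concave in $H$, and $-2\Phi$ is a supergradient for every minimizer. There are two distinct supergradients at $H_b(\kappa)$, which completes the proof of (3).
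\end{proof}

\section{Asymptotic behavior of the breakdown field}\label{S4}

\subsection{Proof of Theorem~\ref{T2}}
Let $\kappa_n\to0$ and $H_n\to H$, and let $M_n$ be the corresponding minimum of $\mathcal E-2H_n\Phi$.

\emph{Step 1. Upper bound.} Fix $u\in\mathcal U$ and $\epsilon>0$. Choose $u_j\in\mathcal U\cap C^\infty(\overline\Omega)$ converging to $u$ in $H^1$, and $t_j\to0_+$ with $\|u_j-u\|_{L^2}/t_j\to0$. Then
$$|Z(u)\setminus\{u_j<t_j\}|\to0,\qquad\limsup_j\mathcal D\big((u_j-t_j)_+\big)\leq\mathcal D(u).$$
Fix $j$ large and put $w=(u_j-t_j)_+$. By Vitali's covering theorem, the open set $\{u_j<t_j\}\setminus\partial\Omega_1$ contains finitely many disjoint closed discs $D_l=\overline{D(y_l,R_l)}$ such that
$$\mathcal D(w)-H^2\sum_l|D_l|_\nu\leq\mathcal J_H(u)+\epsilon .$$
Let $\theta_l$ be the polar angle about $y_l$, and $N_l$ the integer part of $H|D_l|_\nu/(2\pi\kappa_n)$. Define
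$$\psi=w\prod_le^{iN_l\theta_l},\qquad A=\kappa_n\sum_lN_l\min\Big(1,\frac{|x-y_l|^2}{R_l^2}\Big)\nabla\theta_l .$$
Both are Lipschitz, since $w=0$ on the discs. We have $\rho\q=0$ everywhere, $B=0$ outside the discs, and $B=2\pi\kappa_nN_l/|D_l|\to\nu H$ on $D_l$. Hence $\limsup M_n\leq\mathcal J_H(u)+\epsilon$, and so
\begin{equation}\label{ub}
\limsup_n M_n\leq\inf_{\mathcal U}\mathcal J_H .
\end{equation}

\emph{Step 2. Lower bound and proof of assertion (1).} By (\ref{apriori}), along a subsequence, $\rho_n\to u$ weakly in $H^1$ and strongly in $L^4$, and $B_n\to B_\infty$ weakly in $L^2$. Lemma~\ref{Lflux}, with $\eta(s)=\min(s,1)^2$, gives $\int\chi\rho_n^2B_n=O(\kappa_n)$ for each $\chi\in C_c^\infty(\Omega)$. Therefore $u^2B_\infty=0$, and $\int_{\Omega\setminus Z(u)}B_n\to0$. Completing the square, we get
$$M_n\geq\mathcal D(\rho_n)-H^2|Z(u)|_\nu+\int_\Omega\frac1\nu\big(B_n-\nu H\mathbf 1_{Z(u)}\big)^2+o(1).$$
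Since $\liminf\mathcal D(\rho_n)\geq\mathcal D(u)$, comparison with (\ref{ub}) shows that $u$ minimizes $\mathcal J_H$ and that $M_n\to\min\mathcal J_H$. It also shows that $B_n\to\nu H\mathbf 1_{Z(u)}$ in $L^2$ and that $\mathcal D(\rho_n)\to\mathcal D(u)$. The last fact gives strong convergence in $H^1$.

\emph{Step 3. Proof of assertion (2).} Suppose that $H_n=H_b(\kappa_n)\to H$, and apply Step~2 to the two minimizers of Theorem~\ref{T1}(3). Those satisfying (M) give $\min\mathcal J_H=0$, so $H\leq H_*$. Those satisfying (P) give a function $u$ with $\mathcal J_H(u)=0$ and $H|Z(u)|_\nu\geq\delta$. Hence $H=H_*>0$, and $u$ attains (\ref{Hstar}). As $H_b(\kappa)$ is bounded, it converges to $H_*$.

\emph{Step 4. Proof of assertion (3).} Let $u_D\geq0$ minimize $\mathcal S$ on $H^1_0(\Omega_1)$, whose elements are extended by zero. Since $\lambda_1(\Omega_1)<1$, we have $0<u_D\leq1$ in $\Omega_1$. By Hopf's lemma, $u_D^2+|\nabla u_D|^2$ has a positive lower bound in $\Omega_1$.

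The Dirichlet operator $\mathcal L=-\Delta-1+u_D^2$ has the positive zero mode $u_D$. So $\mathcal L\geq0$, and $\mathcal L+\frac12u_D^2$ is coercive on $H^1_0(\Omega_1)$. For $0\leq w\in H^1_0(\Omega_1)$, it follows that
\begin{equation}\label{Dir}
\begin{split}
\mathcal S(w)-\mathcal S(u_D)&=\langle\mathcal L(w-u_D),w-u_D\rangle+\frac12\int_{\Omega_1}(w^2-u_D^2)^2\\
&\geq c\|w-u_D\|_{H^1}^2\geq c_1|\{w=0\}\cap\Omega_1| ,
\end{split}
\end{equation}
where $c,c_1>0$ depend only on $\Omega_1$. In the last step we used that $\nabla w=0$ a.e.\ on $\{w=0\}$.

Let $u$ minimize $\mathcal J_H$, and take $w=\min(u,u_D)$. Comparing $u$ with $\max(u,u_D)$, we get
\begin{equation}\label{comp}
\mathcal S(w)-\mathcal S(u_D)=\mathcal S(u)-\mathcal S(\max(u,u_D))\leq H^2|Z(u)\cap\Omega_1| .
\end{equation}
So $|Z(u)\cap\Omega_1|=0$ whenever $H^2<c_1$.

Suppose now that $D(x_0,r)\subset\Omega_2$, with $r>2$. In this disc $\Delta u_0=k^2u_0$, so the maximum principle gives $u_0\leq I_0(k|x-x_0|)/I_0(kr)$, with $I_0$ the modified Bessel function. Taking $v=\min(1,(|x-x_0|-1)_+)$ in (\ref{D}), we obtain
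$$H_*^2\leq\frac{3\,I_0(2k)^2}{m\mu\,I_0(kr)^2}.$$
Thus $4H_*^2<c_1$ once $r$ is large enough. \qed

\subsection{Proof of Theorem~\ref{T3}}
Here the constants are independent of $T$, which is large. By uniqueness, $u_0$ is radial. From (\ref{Dir}) and (\ref{comp}) with $H=0$, we have $u_0\geq u_D$. Harnack's inequality in $D(0,R+1)$ then gives $u_0\geq c$ in $\Omega_1$.

\emph{Step 1. Reduction to one variable.} Let $u=u_0v$ attain (\ref{Hstar}), so that $u$ minimizes $\mathcal J_{H_*}$. In polar coordinates, $\mathcal J_{H_*}(u)$ is the sum of $\int_\Omega pr^{-2}|\partial_\theta u|^2$ and of the mean over $\theta$ of the energies of the radial functions $x\mapsto u(|x|,\theta)$. Hence $u$ is radial.

By Theorem~\ref{T2}(3), $Z(u)\cap\Omega_1$ is a null set. Let $T-\ell_T$ be the first zero of $u$ in $[R,T]$. Then $u=0$ beyond this radius, since otherwise cutting $u$ off there would lower $\mathcal J_{H_*}$. So $Z(u)$ is an annulus, and $|Z(u)|_\nu=2\pi\mu\ell_T(T-\ell_T/2)$. Put
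$$\mathcal R(\ell)=m\int_R^{T-\ell}\frac{\md r}{ru_0(r)^2}.$$
We use (\ref{D}), with the trace inequality in $\Omega_1$ and the Cauchy-Schwarz inequality in $\Omega_2$. This gives
$$\frac{\mathcal D(u)}{2\pi}\geq c(1-v(R))^2+\frac{v(R)^2}{\mathcal R(\ell_T)}\geq\frac1{\mathcal R(\ell_T)+1/c}.$$
(If $\ell_T=T-R$, then $v(R)=0$ and the second term is omitted.)

Conversely, let $0<\ell<T-R$. Take $v=1$ in $\Omega_1$, $v=1-\mathcal R(T-r)/\mathcal R(\ell)$ for $R\leq r\leq T-\ell$, and $v=0$ beyond. Then $\mathcal D(u_0v)=2\pi/\mathcal R(\ell)$. With $\Theta_T(\ell)=u_0(T)^2\ell(T-\ell/2)\mathcal R(\ell)$, the two bounds give
\begin{equation}\label{sandwich}
\max_\ell\Theta_T(\ell)\leq\frac{u_0(T)^2}{\mu H_*^2}\leq\Theta_T(\ell_T)+CT^2u_0(T)^2 .
\end{equation}

\emph{Step 2. The limit $T\to\infty$.} On $[0,T-R]$, the function $\omega_T(t)=u_0(T-t)/u_0(T)$ solves
$$\omega_T''=k^2\omega_T+\frac{\omega_T'}{T-t},\qquad\omega_T(0)=1,\quad\omega_T'(0)=0 .$$
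Hence $\omega_T(t)\geq\cosh kt$, and $\omega_T(t)\to\cosh kt$ locally uniformly. In particular $u_0(T)\leq1/\cosh k(T-R)$, so the last term in (\ref{sandwich}) tends to $0$. We have
$$\Theta_T(\ell)=m\ell\int_\ell^{T-R}\frac{T-\ell/2}{T-t}\,\frac{\md t}{\omega_T(t)^2},\qquad\frac{T-\ell/2}{T-t}\leq1+\frac tR .$$
So $\Theta_T$, extended by zero, converges uniformly on $[0,\infty)$ to
$$\frac{m\ell}k(1-\tanh k\ell)=\frac1a\,\frac{2k\ell}{1+e^{2k\ell}} .$$
This function vanishes at infinity. Its maximum $e^{-s_*}/a$ is attained only at $2k\ell=s_*$. Now (\ref{sandwich}) gives the first formula in (\ref{law}) and the limit of $\ell_T$. The second formula follows by putting $r=R$ in
$$u_0(r)=u_0(T)\,kT\big(K_1(kT)I_0(kr)+I_1(kT)K_0(kr)\big)$$
and using $I_1(z)\sim e^z/\sqrt{2\pi z}$ and $K_1(z)\to0$ as $z\to\infty$. \qed

\section{Profiles and the extrapolation length}\label{S5}

A profile with $\mathcal P_H<\infty$ satisfies $f\in H^1(\R_-)$ and $1-f,\,Q\in H^1(\R_+)$. Moreover, $Q(t)/|t|\to\mu H/\kappa$ as $t\to-\infty$. For $t_0<0$, expanding $(h-H)^2$ on $(t_0,0)$ gives
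\begin{equation}\label{local}
\mathcal F_H(f,Q)=\int_{t_0}^\infty\Big(p(f'^2+f^2Q^2)+V(t,f)+\frac{\kappa^2}\nu Q'^2\Big)\md t+\mathcal T,
\end{equation}
where
$$\mathcal T=\int_{-\infty}^{t_0}\big(p(f'^2+f^2Q^2)+af^2+\mu(h-H)^2\big)\md t-2\kappa HQ(t_0)+\mu H^2|t_0| .$$

\begin{lem}\label{Lprofile}
For $0\leq H<H_c$, a minimizing profile exists. For any such profile, $f,pf',Q,h$ are continuous and
\begin{equation}\label{ODE}
(pf')'=\big(pQ^2+\alpha(t,f)\big)f,\qquad\kappa Q'=-\nu h,\qquad\kappa h'=-pf^2Q .
\end{equation}
Moreover $0<f<1$. If $H=0$, then $Q\equiv0$. If $H>0$, then $Q>0$ and $h$ decreases strictly from $H$ to $0$.
\end{lem}

\begin{proof}
At a point $t>0$ where $|Q|\geq1$, we have $f^2Q^2+V\geq\frac12(1+f^4)\geq H_c^2$. There the integrand of $\mathcal P_H$ is at least $2\kappa H_c|Q'|$. Since $Q(+\infty)=0$, we get $\mathcal P_H\geq2\kappa H_c(|Q(0)|-1)$, and therefore
\begin{equation}\label{coer}
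\mathcal F_H\geq(1-H/H_c)\mathcal P_H-2\kappa H .
\end{equation}
Minimizing sequences thus have $\mathcal P_H$ and $Q(0)$ bounded, and so are bounded in $H^1_{\rm loc}$. Lower semicontinuity gives a minimizer. As the energy is even in $f$, the constraint $f\geq0$ does not affect the Euler-Lagrange equations, which are (\ref{ODE}).

The Cauchy problem for (\ref{ODE}) has at most one solution. Hence
\begin{equation}\label{UC}
\text{two minimizers of $\mathcal F_H$ that agree near $-\infty$ are equal.}
\end{equation}
Applied to $(\min(f,1),Q)$, this gives $f\leq1$. A zero of $f$ would be a zero of $pf'$ as well, so $f>0$. If $H=0$, then $Q\equiv0$, and $f<1$ is the explicit profile of \cite{K}.

Let $H>0$. Then $Q>0$ near $-\infty$, and (\ref{local}) shows that $(f,|Q|)$ is a minimizer. By (\ref{UC}), $Q\geq0$. A zero of $Q$ would be a zero of $h$, so $Q>0$. At a point where $f=1$ we would have $pf'=0$ and $f''>0$ to the right, which is impossible. Finally $h'<0$, and the limits of $h$ follow from $\mathcal P_H<\infty$.
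\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Choose $t_0<0$ such that $Q_2>Q_1\geq0$ on $(-\infty,t_0]$. Let $f^+,f^-$ be the maximum and the minimum of $f_1,f_2$, and define $Q^\pm$ in the same way. Pointwise,
$$(f^+Q^-)^2+(f^-Q^+)^2=(f_1Q_1)^2+(f_2Q_2)^2-\Xi,\qquad\Xi=\big[(f_1^2-f_2^2)(Q_1^2-Q_2^2)\big]_+ .$$
The sum of the other terms in (\ref{local}) is unchanged by this rearrangement. So the new profiles have finite energy, and
$$\mathcal F_{H_1}(f^+,Q^-)+\mathcal F_{H_2}(f^-,Q^+)=\mathcal F_{H_1}(f_1,Q_1)+\mathcal F_{H_2}(f_2,Q_2)-\int_\R p\,\Xi .$$
By minimality, $\Xi\equiv0$ and $(f^+,Q^-)$ minimizes $\mathcal F_{H_1}$. On $(-\infty,t_0]$, the vanishing of $\Xi$ means $f_1\geq f_2$, so $(f^+,Q^-)=(f_1,Q_1)$ there. By (\ref{UC}) this holds on $\R$. Thus $f_1\geq f_2$ and $Q_1\leq Q_2$.

On $\R_-$, each $f_j$ is positive and convex and tends to $0$ at $-\infty$. Hence $f_j'(0_-)=mf_j'(0_+)>0$ and $b_j>0$. The Wronskian $f_1f_2'-f_2f_1'$ is integrable on $\R_-$, and its derivative is $(Q_2^2-Q_1^2)f_1f_2\geq0$. Therefore
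$$m\,f_1(0)f_2(0)\Big(\frac1{b_2}-\frac1{b_1}\Big)=\int_{-\infty}^0(Q_2^2-Q_1^2)f_1f_2\,\md t>0 ,$$
which gives $b_1>b_2$.
\end{proof}

\section{Symmetry and uniqueness for flat interfaces}\label{S6}

In this section $\kappa\leq1/\sqrt2$, $m=1$ and $\mu\geq1$. Let $(f,Q)$ be any minimizing profile for a field $H\in[0,H_c)$. It satisfies the first integrals
\begin{equation}\label{first}
f'^2-f^2Q^2=\begin{cases}\frac12(1-f^2)^2-h^2,&t\geq0,\\ af^2+\mu(H^2-h^2),&t\leq0.\end{cases}
\end{equation}
Indeed, by (\ref{ODE}), the two sides differ by a constant on each half-line. The left side is integrable and the right side tends to $0$ at infinity, so both constants vanish.

The next lemma is the only place where the bound on $\kappa$ is used.

\begin{lem}\label{Ltype}
We have $f'>fQ$ on $\R$.
\end{lem}

\begin{proof}
By (\ref{ODE}), $\zeta=f'-fQ$ satisfies
\begin{equation}\label{zeta}
\zeta'+Q\zeta=f\big(\alpha(t,f)+\kappa^{-1}\nu h\big).
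\end{equation}
The right side is positive on $\R_-$. So $\zeta(t)\exp(\int_0^tQ)$ is strictly increasing there. It belongs to $L^2(\R_-)$, and hence $\zeta>0$ on $(-\infty,0]$.

On $\R_+$, put $w=(1-f^2)/\sqrt2>0$. By (\ref{first}), $w^2-h^2=(f'+fQ)\zeta$. Since $\kappa^{-1}\geq\sqrt2$ and $h\geq0$,
$$\zeta'+Q\zeta\geq\sqrt2f(h-w)=-\sqrt2f\,\frac{f'+fQ}{w+h}\,\zeta .$$
This is a linear differential inequality with continuous coefficients. As $\zeta(0)>0$, it gives $\zeta>0$ on $\R_+$.
\end{proof}

Thus $f$ is a $C^1$ diffeomorphism of $\R$ onto $(0,1)$. We define functions $P,\tau,\hat h$ on $(0,1)$ by
$$P(f)=f',\qquad\tau(f)=\frac{fQ}{f'},\qquad\hat h(f)=h .$$
We set $P=\tau=0$ on $\{0\}\cup[1,\infty)$, $\hat h(0)=H$, and $\hat h=0$ on $[1,\infty)$. Then $0\leq\tau<1$. By the last equation in (\ref{ODE}), the function $\eta=H-\hat h$ satisfies
\begin{equation}\label{eta}
\eta(0)=0,\qquad\kappa\,\eta'(s)=s\,\tau(s),
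\end{equation}
so it can be used in Lemma~\ref{Lflux}. Finally, we put
\begin{gather*}
W_1(s)=\tfrac12(1-s^2)^2-\hat h(s)^2,\qquad W_2(s)=as^2+\mu\big(H^2-\hat h(s)^2\big),\\
W=(1-\tau^2)P^2,\qquad\Lambda(s)=2\int_0^s(1-\tau^2)P .
\end{gather*}

\begin{lem}\label{LW}
We have $W_1,W_2\geq W$ on $[0,\infty)$. On $(0,1)$, the equality $W_1(s)=W(s)$ holds exactly for $s\geq f(0)$, and $W_2(s)=W(s)$ exactly for $s\leq f(0)$.
\end{lem}

\begin{proof}
By (\ref{first}), $W=W_2$ on $[0,f(0)]$ and $W=W_1$ on $[f(0),1]$. The difference
$$W_2(s)-W_1(s)=as^2-\tfrac12(1-s^2)^2+\mu H^2-(\mu-1)\hat h(s)^2$$
is strictly increasing on $[0,1]$ and vanishes at $f(0)$. For $s\geq1$, we have $W=0$ and $W_1,W_2\geq0$.
\end{proof}

In particular $W$ is bounded, and $\Lambda$ is Lipschitz because $0\leq\Lambda'\leq2\sqrt W$.

\begin{prop}\label{Pid}
Every admissible configuration satisfies
\begin{equation}\label{id}
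\begin{split}
\int_{\Sigma_L}e_H={}&L\Lambda(1)+\sum_{j=1}^2\int_{\Sigma_L\cap\Omega_j}(W_j-W)\\
&+\int_{\Sigma_L}\Big((1-\tau^2)\big|\nabla\rho-(P,0)\big|^2+\big|\rho\q-\tau\nabla^\perp\rho\big|^2+\frac{(B-\nu\hat h)^2}\nu\Big),
\end{split}
\end{equation}
where $P,\tau,\hat h,W,W_j$ are evaluated at $\rho(x)$.
\end{prop}

\begin{proof}
Using (\ref{eta}) and completing the squares, we have, a.e.\ in $\Omega_j$,
\begin{equation}\label{point}
\begin{split}
e_H&+2\eta(\rho)B-2\kappa\nabla^\perp\big(\eta(\rho)\big)\cdot\q\\
&=(1-\tau^2)|\nabla\rho|^2+W_j+\big|\rho\q-\tau\nabla^\perp\rho\big|^2+\frac{(B-\nu\hat h)^2}\nu .
\end{split}
\end{equation}
The two terms added to $e_H$ are integrable, since $0\leq\eta(s)\leq C\min(s^2,1)$ and $0\leq\kappa\eta'(s)\leq s$.

Apply Lemma~\ref{Lflux} with $\chi=\min(1,(N-|x_1|)_+)$. The term containing $\nabla\chi$ is at most $C\int_{N-1<|x_1|<N}\rho|\q|$, which tends to $0$ as $N\to\infty$ because $\rho\q\in L^2$. So the two added terms have total integral zero.

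Each term on the right of (\ref{point}) is non-negative, hence integrable. Moreover,
$$(1-\tau^2)|\nabla\rho|^2+W=(1-\tau^2)\big|\nabla\rho-(P,0)\big|^2+\partial_1\big(\Lambda(\rho)\big).$$
For a.e.\ $x_2$, the function $\rho(\cdot,x_2)$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. So the last term has integral $L\Lambda(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
\emph{Step 1. Proof of assertion (1).} The integrands on the right of (\ref{id}) are non-negative, and they vanish for (\ref{1D}). So (\ref{1D}) is a minimizer.

For any other minimizer they vanish too. Then $\rho$ depends only on $x_1$, it solves $\rho'=P(\rho)$, and it goes from $0$ to $1$. On a maximal interval where $0<\rho<1$, we get $(f^{-1}\circ\rho)'=1$, so $\rho=f(\cdot+t_1)$ for some $t_1$. Since $f$ never takes the values $0$ and $1$, this interval is $\R$. By Lemma~\ref{LW}, the vanishing of the terms $W_j-W$ forces $t_1=0$. Finally, $\rho\q=\tau\nabla^\perp\rho$ gives $\q=(0,Q)$. So the configuration is the gauge transform of (\ref{1D}) by the phase factor $\psi/f$. In particular, any other minimizing profile equals $(f,Q)$.

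\emph{Step 2. Continuity of $b$.} Let $H_n\to H<H_c$, and let $(f_n,Q_n)$ be the minimizing profiles. By (\ref{ODE}), $f(t)\leq e^{\sqrt a\,t}$ on $\R_-$. So the competitor $\big(f,\,Q+\kappa^{-1}\mu(H_n-H)\max(-t,0)\big)$ gives $\limsup\min\mathcal F_{H_n}\leq\min\mathcal F_H$. By (\ref{coer}), lower semicontinuity and uniqueness, $(f_n,Q_n)\to(f,Q)$ locally uniformly. By (\ref{ODE}), $f_n'\to f'$ locally uniformly as well. Hence $b$ is continuous. It is strictly decreasing by Theorem~\ref{T4}.

\emph{Step 3. The limit $H\to H_c$.} At $t=0$, (\ref{first}) gives
$$\tfrac12(1-f(0)^2)^2=af(0)^2+\mu H^2-(\mu-1)h(0)^2\geq H^2 ,$$
so $f(0)\to0$. On $\R_+$, the function $y=f'/f>Q$ satisfies $y'=Q^2-y^2+f^2-1<0$. Hence $f(t)\leq f(0)e^{t/b}$ there. By (\ref{eta}), $h\geq H-f^2/(2\kappa)$. For every $X>0$ we obtain
$$\frac\kappa b>\kappa Q(0)=\int_0^\infty h\,\md t\geq X\Big(H-\frac{f(0)^2}{2\kappa}e^{2X/b}\Big).$$
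If $b$ had a positive limit $b_c$, we would get $\kappa/b_c\geq XH_c$ for all $X$. So $b\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6}]
\emph{Step 1. Minimizers on the cylinder.} Let $(f,Q)$ now be the flat wall (\ref{wall}), and $h=-\kappa Q'$. The first line of (\ref{first}) holds on all of $\R$. So does (\ref{zeta}), with $\alpha=f^2-1$ and $\nu=1$. Near $-\infty$ the right side of (\ref{zeta}) is positive, because $H_c/\kappa>1$. The proof of Lemma~\ref{Ltype}, with $0$ replaced by a sufficiently negative point, therefore gives $f'>fQ$ on $\R$.

Define $P,\tau,\hat h,\eta,W,W_1,\Lambda$ as before, with $H=H_c$. Now $W_1=W$ on $[0,1]$ and $W_1\geq W$ beyond. Identity (\ref{point}) holds everywhere, with $e_c$, $W_1$ and $1$ in place of $e_H$, $W_j$ and $\nu$. Hence so does (\ref{id}). The discussion of equality is the same as above, except that $t_1$ is now free. This proves the first assertion. The energy per unit length of the wall is
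$$\Lambda(1)=2\int_\R(f'^2-f^2Q^2)\,\md t .$$

\emph{Step 2. The surface tension.} After dilation by $1/\varepsilon$, the functional $\mathcal E_\varepsilon$ of \cite{CGZ} is $\varepsilon$ times the integral of $e_c-\sqrt2\kappa\curl(\rho^2\q)$. By definition, $\sigma_\kappa$ is the infimum of $\liminf\mathcal E_{\varepsilon_n}$ on the unit square, over sequences with $\varepsilon_n\to0$ for which $(\rho,B)$ converges in $L^2$ to $(1,0)$ on one half of the square and to $(0,H_c)$ on the other. The rescaled flat wall is such a sequence, and $f^2Q\to0$ at $\pm\infty$. So $\sigma_\kappa\leq\Lambda(1)$.

On the unit torus $\mathbb T^2$ the curl term integrates to zero. Identity (\ref{point}), Lemma~\ref{Lflux} and the inequality $(1-\tau^2)|\nabla\rho|^2+W\geq|\nabla(\Lambda(\rho))|$ give
$$\mathcal E_\varepsilon\geq\int_{\mathbb T^2}\big|\nabla\big(\Lambda(\rho)\big)\big| .$$
Let $E\subset\mathbb T^2$ be a small disc. By \cite[Theorem~1.1(3)]{CGZ}, for a suitable sequence $\varepsilon_n\to0$, there are configurations on $\mathbb T^2$ with $\rho_n\to1-\mathbf 1_E$ in $L^1$ and $\limsup\mathcal E_{\varepsilon_n}\leq\sigma_\kappa|\partial E|$. Lower semicontinuity of the total variation gives $\Lambda(1)|\partial E|\leq\sigma_\kappa|\partial E|$.
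\end{proof}

\section{Concluding remarks}\label{S7}

\subsection{The regime in which breakdown occurs}
Theorem~\ref{T1} concerns small $\kappa$. In the opposite regime, studied in \cite{K}, the sample and the field are fixed in units of the penetration depth and $\varepsilon=1/\kappa\to0$. There the coating does not screen at all. Indeed, in those units the Euler-Lagrange equation gives $|\nabla(B/\nu)|=p\rho^2|\q|$, with $B/\nu=H$ on $\partial\Omega$. Comparison with the zero field state, whose energy is $O(1/\varepsilon)$, gives $\|\rho\q\|_{L^2}\leq C$ and $\|\rho\|_{L^2(\Omega_2)}\leq C\sqrt\varepsilon$. So $B\to\mu H$ in the component of $\Omega_2$ adjacent to $\partial\Omega$.

The finite thickness of the coating matters as well. In the setting of Theorem~\ref{T5}, the normal metal fills a half-plane and the ground state depends continuously on $H\in[0,H_c)$. So the decrease of the extrapolation length does not by itself produce a first order transition.

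\subsection{The range of the symmetry theorem}
Theorem~\ref{T5}(1) fails for $\kappa>1/\sqrt2$. Take a self-dual vortex \cite{Ta}, dilated so that $B=(1-\rho^2)/\sqrt2$. Bogomolny's identity gives
$$\int_{\R^2}e_c=(\kappa^{-1}-\sqrt2)\int_{\R^2}\rho^2B<0 .$$
If $H$ is close to $H_c$ and $L$ is large, placing many truncated copies of this vortex in $\Omega_1$ makes $\int_{\Sigma_L}e_H$ unbounded below.

\subsection{Open questions}
We have not proved symmetry when $m\neq1$ or $\mu<1$. In those cases Theorem~\ref{T4} is a statement about minimizers among profiles. Also, in Theorem~\ref{T3} the limit $\kappa\to0$ is taken before $T\to\infty$. It would be interesting to determine how thick the coating can be, for a given small $\kappa$, before the jump of the flux disappears.

\appendix
\section{Proof of Lemma~\ref{Lflux}}\label{App}

The function $g$ is in $H^1$ and has compact support, so $\int gB=-\int\nabla^\perp g\cdot A$. Let $\q_0={\rm Im}(\nabla\psi/\psi)$ where $\psi\neq0$, and $\q_0=0$ elsewhere. Then $\kappa\q=\kappa\q_0-A$ on $\{\rho>0\}$, and $\nabla g=0$ a.e.\ on $\{\rho=0\}$. So (\ref{flux}) is equivalent to
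\begin{equation}\label{null}
\int\big(\eta(\rho)\nabla^\perp\chi+\chi\,\eta'(\rho)\nabla^\perp\rho\big)\cdot\q_0\,\md x=0 .
\end{equation}

Suppose first that $\eta'\in C_c^\infty(0,1)$. If $\psi$ is smooth, then $\curl\q_0=0$ on $\{\rho>0\}$. The integrand in (\ref{null}) is then $\curl(g\q_0)$, and the identity holds. This integrand is the sum of a linear and a quadratic form in $\nabla\psi$, with coefficients that are bounded and continuous in $\psi$. So (\ref{null}) extends to $\psi\in H^1_{\rm loc}$ by density.

For general $\eta$, choose $\eta_n$ with $\eta_n(0)=0$, $\eta_n'\in C_c^\infty(0,1)$, $|\eta_n'(s)|\leq Cs$ and $\eta_n'\to\eta'$ a.e. The integrands are bounded by $C(|\nabla\psi|+|\nabla\psi|^2)$. They converge a.e., because $\nabla\rho=0$ a.e.\ on the preimage under $\rho$ of a null set. Dominated convergence gives (\ref{null}). \qed

\begin{thebibliography}{99}

\bibitem{AC} H.W. Alt, L.A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).

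\bibitem{AS} O. Avadanei, W. Schlag, \emph{Rigorous analysis of giant magnetic vortex strings}, arXiv:2609.19411.

\bibitem{Bo} E.B. Bogomolny, \emph{The stability of classical solutions}, Sov. J. Nucl. Phys. 24 (1976).

\bibitem{BH} C. Bolley, B. Helffer, \emph{Proof of the De Gennes formula for the superheating field in the weak $\kappa$ limit}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997).

\bibitem{CDG} S.J. Chapman, Q. Du, M.D. Gunzburger, \emph{A Ginzburg-Landau type model of superconducting/normal junctions including Josephson junctions}, European J. Appl. Math. 6 (1995).

\bibitem{CHMO} S.J. Chapman, S.D. Howison, J.B. McLeod, J.R. Ockendon, \emph{Normal/superconducting transitions in Landau-Ginzburg theory}, Proc. Roy. Soc. Edinburgh Sect. A 119 (1991).

\bibitem{CGOS} S. Conti, M. Goldman, F. Otto, S. Serfaty, \emph{A branched transport limit of the Ginzburg-Landau functional}, J. \'Ec. polytech. Math. 5 (2018).

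\bibitem{CR} M. Correggi, N. Rougerie, \emph{On the Ginzburg-Landau functional in the surface superconductivity regime}, Comm. Math. Phys. 332 (2014).

\bibitem{CGZ} A. Cosenza, M. Goldman, A. Zilio, \emph{A $\Gamma$-convergence result for 2D type-I superconductors}, arXiv:2504.19587.

\bibitem{FB} A.L. Fauch\`ere, G. Blatter, \emph{Magnetic breakdown in a normal-metal--superconductor proximity sandwich}, arXiv:cond-mat/9707064.

\bibitem{dGH} P.G. de\,Gennes, J.P. Hurault, \emph{Proximity effects under magnetic fields II. Interpretation of ``breakdown''}, Phys. Lett. 17 (1965).

\bibitem{GJ} T. Giorgi, H. Jadallah, \emph{The onset of superconductivity at a superconducting/normal interface}, European J. Appl. Math. 17 (2006).

\bibitem{Gr} K. Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. 283 (1989).

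\bibitem{K} A. Kachmar, \emph{On the perfect superconducting solution for a generalized Ginzburg-Landau equation}, Asymptot. Anal. 54 (2007).

\bibitem{K2} A. Kachmar, \emph{On the stability of normal states for a generalized Ginzburg-Landau model}, arXiv:math-ph/0609026.

\bibitem{K3} A. Kachmar, \emph{Limiting jump conditions for Josephson junctions in Ginzburg-Landau theory}, arXiv:0710.1290.

\bibitem{LM} L. Lassoued, P. Mironescu, \emph{Ginzburg-Landau type energy with discontinuous constraint}, J. Anal. Math. 77 (1999).

\bibitem{MM} L. Modica, S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B 14 (1977).

\bibitem{Orsay} Orsay Group on Superconductivity, in \emph{Quantum Fluids}, North-Holland, 1966, p.~26.

\bibitem{Se} S. Serfaty, \emph{Stable configurations in superconductivity: uniqueness, multiplicity, and vortex-nucleation}, Arch. Ration. Mech. Anal. 149 (1999).

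\bibitem{Ta} C.H. Taubes, \emph{Arbitrary $N$-vortex solutions to the first order Ginzburg-Landau equations}, Comm. Math. Phys. 72 (1980).

\end{thebibliography}

\end{document}
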